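\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A reproducing formula for hyperbolic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{81T13, 53C07}

\begin{abstract}
We obtain the holomorphic sphere of an $SU(2)$ hyperbolic monopole of
any positive mass from an integral formula, and so give a short proof
of a theorem of Murray, Norbury and Singer.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we give a direct construction of the holomorphic sphere
that Murray, Norbury and Singer \cite{MNS} attach to a hyperbolic
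monopole. The sphere will lie in the projectivisation of a space of
sections over $\bbH^3$, and the inner product on that space will be an
explicit integral. Orient the sphere at infinity by the outward normal
and identify it with $\bbP^1$. The oriented geodesics then form the
complex surface
\[ Z=\{(w,z)\in\bbP^1\times\bbP^1\ |\ \hat w\neq z\},
\qquad \hat w=-1/\bar w, \]
where $(w,z)$ labels the geodesic from $\hat w$ to $z$.

Let $E$ be the trivial $SU(2)$ bundle over $\bbH^3$. By a monopole of
mass $m>0$ we mean a finite energy solution of
\[ d_A\Phi=*F_A \]
with $|\Phi|\to m$ at infinity, where $\pm i|\Phi|$ are the eigenvalues
of $\Phi$. Its charge $k\geq1$ is the degree of the limit
$\Phi_\infty$. As in \cite{MNS}, the fields have the standard
asymptotic behaviour, which we recall in Section~\ref{sec:sphere}. In
particular $A$ has a reducible limit $A_\infty$, which we regard as a
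$U(1)$ connection on the line bundle $L=\ker(m+i\Phi_\infty)$.

The solutions of the scattering equation
\begin{equation}\label{eq:scat}
(\partial_t^A-i\Phi)s=0
\end{equation}
along oriented geodesics form a holomorphic bundle over $Z$. Those that
decay as $t\to\pm\infty$ form holomorphic line subbundles $L^\pm$, and
the {\em spectral curve} $\Sigma$ is the divisor on which $L^+$ and
$L^-$ coincide \cite{Hit,Ati,MS}. Two monopoles with the same mass and
the same spectral curve are gauge equivalent \cite{MS}. Like
\cite{MNS}, we take this earlier theorem as known. It is used only for
the last clause of the following statement.

Hermitian products are antilinear in the first variable. We normalise
the K\"ahler form of $\bbP^k$ to be the curvature
$\omega=\bar\partial\partial\log\|\cdot\|^2$ of $\cO(-1)$.

\begin{thm}[\cite{MNS}]\label{th:sphere}
For every $SU(2)$ hyperbolic monopole $(A,\Phi)$ of mass $m>0$ and
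charge $k$ there is a holomorphic embedding $q:\bbP^1\to\bbP^k$ of
degree $k$, whose image spans $\bbP^k$, such that

(i) the spectral curve is the divisor
$\la q(\hat w),q(z)\ra=0$;

(ii) $F_{A_\infty}=q^*\omega$.

\noindent The map $q$ is unique up to the action of $U(k+1)$, and it
determines $(A,\Phi)$ up to gauge among monopoles of mass $m$.
\end{thm}

The mass has to be specified, since a charge one spectral curve
consists of the geodesics through a point whatever the mass.

For half-integer mass, Braam and Austin \cite{BA} obtained a holomorphic
sphere from the ADHM construction. For general mass, the difficulty is
to show that the coefficient matrix of the polynomial defining $\Sigma$
is positive definite. In \cite{MNS} the matrix is shown to be
non-degenerate by a cohomology vanishing theorem, proved with the
Penrose transform. Its signature is then found from the connectedness
of the moduli space and a calculation for axially symmetric monopoles.
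Part (ii) needs a further study of geodesics whose ends come together.
Norbury \cite{NorBou} showed by another route that $A_\infty$ determines
$\Sigma$, but he appeals to \cite{MNS} for the sphere itself.

Here we show that the coefficient matrix is a Gram matrix. Each vector
of $L$ gives a section of $E$ by scattering from its base point. One
application of the Cauchy--Pompeiu formula identifies the pairing of two
such sections along a geodesic with a positive definite inner product.
This gives (i) and (ii) together, and linear algebra shows that the
sphere spans $\bbP^k$. The construction needs no cohomology, Penrose
transform, moduli space or special solutions.

The normalised scattering solutions and their pairing appear in
\cite{MNS,NorBou}. The monotonicity of their norms is used in
\cite{NorBou}, and the holomorphic nature of radial scattering in
\cite{JN}. Equations \eqref{eq:lax} below are a reduction of the usual
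linear system for self-duality \cite{War}. Our integral was suggested by
the formula for the $L^2$ norms of Dirac zero modes in the ADHM
construction \cite{CG}.

We prove Theorem~\ref{th:sphere} in Section~\ref{sec:sphere}. The facts
about the scattering equation that it requires are stated there as
Theorem~\ref{th:scat} and proved in Section~\ref{sec:scat}.

\section{Holomorphic sphere}\label{sec:sphere}
We begin with the boundary conditions; see \cite{Rad,MS} and the summary
in \cite[\S3]{NorAsy}. Let $r$ be the distance from the origin. There is
a gauge near infinity in which $\Phi-\Phi_\infty$, $A_r$, and the
difference between the spherical part of $A$ and $A_\infty$ are
$O(e^{-cr})$ for some $c>0$, as are their derivatives in polar
coordinates. The limits are smooth and $\Phi_\infty$ is parallel. Thus in
polar coordinates the radial components of $F_A$ are $O(e^{-cr})$ and
the spherical component is bounded. Remove $A_r$ near infinity by a
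gauge transformation tending to the identity. We then have a
trivialisation of $E$ over the closed unit ball in which $A$ and $\Phi$
are continuous up to the boundary, and in the hyperbolic metric
\begin{equation}\label{eq:bc}
|F_A|=|d_A\Phi|\leq C\rho^{1+\delta},\qquad \rho=e^{-r},
\end{equation}
for some $\delta$, which we take with $0<\delta<\min(1,2m)$. Since $\rho$
is comparable to the Euclidean distance to the boundary, $\Phi$ is
Lipschitz on the closed ball. These are the only asymptotic facts used
to construct $q$.

Write $\nabla=d_A$ and
\[ N=m+i\Phi. \]
The Bianchi identity gives $\Delta|\Phi|^2=2|\nabla\Phi|^2$, so
$|\Phi|\leq m$ by the maximum principle. Hence $N$ is Hermitian and
$N\geq0$. Its kernel at infinity is $L$, which $A_\infty$ makes into a
holomorphic line bundle.

Let $(f_1,f_2,n)$ be an oriented orthonormal frame and $W$ a multiple of
$f_1+if_2$. The Bogomolny equation gives $F_A(n,W)=-\nabla_WN$, so
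\begin{equation}\label{eq:comm}
[\nabla_n-N,\nabla_W]=0\quad\mbox{whenever}\quad[n,W]=0.
\end{equation}
Take upper half-space coordinates $(\zeta,y)\in\bbC\times(0,\infty)$,
with origin $(0,1)$ and with $\zeta$ holomorphic on the boundary. Put
\[ X=\nabla_y-N/y,\quad X'=\nabla_y+N/y,\quad
Y=2\nabla_\zeta,\quad Y'=2\nabla_{\bar\zeta}. \]
With our orientation, \eqref{eq:comm} applies to $n=y\partial_y$ and
$W=\partial_\zeta$, and gives $XY=YX$. For any sections $u$ and $v$,
\begin{equation}\label{eq:leib}
\partial_y\la u,v\ra=\la Xu,v\ra+\la u,X'v\ra,\qquad
2\partial_{\bar\zeta}\la u,v\ra=\la Yu,v\ra+\la u,Y'v\ra.
\end{equation}

\begin{thm}\label{th:scat}
For $a\in\bbP^1$ and $e\in L_a$ there is a unique section $u=u[e]$ of
$E$ over $\bbH^3$ which, along every geodesic ending at $a$, solves
$\nabla_tu=Nu$ and tends to $e$. It has the following properties.

(a) It is smooth, and $|\nabla u|+|Nu|\leq C|e|\rho^\delta$. It extends
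continuously to the closed ball, with boundary values in $L$.

(b) If $a=\infty$ then $Xu=Yu=0$. Otherwise
\begin{equation}\label{eq:lax}
(\zeta-a)Xu=yY'u,\qquad(\zeta-a)Yu=-yX'u.
\end{equation}

(c) For each $x\in\bbH^3$, the map $L\to E_x$ given by
$e\mapsto u[e](x)$ is holomorphic.
\end{thm}

The map in (c) is linear and injective on each fibre, so $\deg L\leq0$.
As $L$ is an eigenbundle of $\Phi_\infty$, it follows that
$L\cong\cO(-k)$. Choose a holomorphic frame $e(a)$ of $L$ over $\bbC$
such that $a^{-k}e(a)$ has a non-zero limit $e_\infty\in L_\infty$. By
(c) and Liouville's theorem,
\begin{equation}\label{eq:poly}
u_a:=u[e(a)]=v_0+av_1+\dots+a^kv_k,\qquad v_k=u[e_\infty],
\end{equation}
for some sections $v_j$ of $E$. Let $V$ be their span. It contains every
$u[e]$ and, by interpolation, it is spanned by $u_a$ for any $k+1$
distinct values of $a$. So the regularity and boundary behaviour in (a)
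hold for all elements of $V$. The uniqueness in Theorem~\ref{th:scat}
shows that
\begin{equation}\label{eq:ker}
u\in V,\ Xu=0\quad\Longrightarrow\quad u=u[u(\infty)]\in\bbC v_k.
\end{equation}

\subsection{Positivity}
For $u,v\in V$ define
\begin{equation}\label{eq:ip}
(u,v)=\la u(\infty),v(\infty)\ra+\frac1{2\pi}\int_0^\infty\!\!\int_{\bbC}
\bigl(\la Xu,Xv\ra+\la Yu,Yv\ra\bigr)\,\frac{d^2\zeta\,dy}{y},
\end{equation}
where $d^2\zeta$ is Lebesgue measure.

\begin{lemma}\label{th:pos}
Put $R=1+|\zeta|+y$. Each $u\in V$ satisfies
\begin{equation}\label{eq:decay}
|Xu|+|Yu|\leq Cy^\delta R^{-1-2\delta},
\end{equation}
and \eqref{eq:ip} is a positive definite inner product on $V$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:scat}(a), each of $yX,yY,yX',yY'$ sends $u_a$ to a
section that is $O(\rho^\delta)$. With \eqref{eq:lax} this gives
\[ (|\zeta-a|+y)(|Xu_a|+|Yu_a|)\leq C\rho^\delta,
\qquad a=0,1,\dots,k+1. \]
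For each $\zeta$, at least $k+1$ of these integers satisfy
$|\zeta-a|\geq1/2$, and for them $|\zeta-a|+y\geq R/C$. The
corresponding $u_a$ span $V$, and only finitely many such spanning sets
occur. Hence $|Xu|+|Yu|\leq C\rho^\delta/R$. Since
$\cosh r=(1+|\zeta|^2+y^2)/2y$, we have $\rho\leq Cy/R^2$, and
\eqref{eq:decay} follows.

The integral in \eqref{eq:ip} is therefore dominated by
$C\int_0^\infty y^{2\delta-1}(1+y)^{-4\delta}dy<\infty$. If $(u,u)=0$
then $Xu=0$ and $u(\infty)=0$, so $u=0$ by \eqref{eq:ker}.
\end{proof}

The next identity is the main step of the proof.

\begin{prop}[Reproducing formula]\label{th:rep}
For $u\in V$, $b\in\bbP^1$ and $e\in L_b$,
\[ (u,u[e])=\la u(b),e\ra. \]
\end{prop}
\begin{proof}
Put $v=u[e]$. If $b=\infty$ then $Xv=Yv=0$ and there is nothing to
prove. Otherwise use \eqref{eq:lax} for $v$, and then \eqref{eq:leib}
and $XY=YX$, to get
\[ \frac{\la Xu,Xv\ra+\la Yu,Yv\ra}{y}
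=\frac{\la Xu,Y'v\ra-\la Yu,X'v\ra}{\zeta-b}
=\frac{2\partial_{\bar\zeta}\la Xu,v\ra-\partial_y\la Yu,v\ra}{\zeta-b}.\]
Integrate over the cylinder $|\zeta-b|\leq M$, $y_0\leq y\leq y_1$. On
each horizontal disc the Cauchy--Pompeiu formula reads
\[ \int_{|\zeta-b|\leq M}\frac{2\partial_{\bar\zeta}f}{\zeta-b}\,d^2\zeta
=\int_0^{2\pi}f(b+Me^{i\theta})\,d\theta-2\pi f(b). \]
Take $f=\la Xu,v\ra$. As $v$ is bounded, \eqref{eq:decay} shows that the
circle integral tends to zero as $M\to\infty$, uniformly for
$y_0\leq y\leq y_1$. On the axis $\zeta=b$ we have $X'v=0$ by
\eqref{eq:lax}, so there $f=\partial_y\la u,v\ra$. The integral over the
slab $y_0\leq y\leq y_1$ is thus
\[ 2\pi\la u,v\ra(b,y_0)-2\pi\la u,v\ra(b,y_1)+G(y_0)-G(y_1),\qquad
G(y)=\int_{\bbC}\frac{\la Yu,v\ra}{\zeta-b}\,d^2\zeta. \]
By \eqref{eq:decay}, $|G(y)|\leq Cy^\delta(1+y)^{-2\delta}$, which tends
to zero at both ends. Letting $y_0\to0$ and $y_1\to\infty$ gives
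$2\pi\la u(b),e\ra-2\pi\la u(\infty),v(\infty)\ra$, as required.
\end{proof}

\subsection{Fullness}
\begin{lemma}\label{th:full}
The sections $v_0,\dots,v_k$ are linearly independent.
\end{lemma}
\begin{proof}
Substitute \eqref{eq:poly} in the first equation of \eqref{eq:lax}. With
$v_{-1}=0$, the coefficient of $a^j$ is
\[ Xv_{j-1}=\zeta Xv_j-yY'v_j,\qquad 0\leq j\leq k. \]
Let $K\subset\bbC^{k+1}$ be the space of relations
$\sum_{j=0}^kc_jv_j=0$. For $c\in K$, the displayed equations show that
$X$ annihilates $\sum_{j=0}^{k-1}c_{j+1}v_j$. By \eqref{eq:ker}, and as
$v_k\neq0$, there is then a unique number $c_{k+1}$ such that
$(c_1,\dots,c_{k+1})\in K$. This defines a linear map
\[ K\to K,\qquad(c_0,\dots,c_k)\mapsto(c_1,\dots,c_{k+1}). \]
If $K\neq0$ this map has an eigenvector, which must be a multiple of
$(1,a,\dots,a^k)$ for some $a\in\bbC$. But then $u_a=0$, contradicting
$u_a(a)=e(a)\neq0$.
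\end{proof}

\subsection{Spectral curve and boundary metric}
\begin{proof}[Proof of Theorem~\ref{th:sphere}]
By Lemmas~\ref{th:pos} and \ref{th:full}, an orthonormal basis
identifies $V$ with $\bbC^{k+1}$. Define
\[ q(a)=[v_0+av_1+\dots+a^kv_k]\in\bbP(V)=\bbP^k. \]
Since the $v_j$ are a basis, this is a rational normal curve. So it is
an embedding of degree $k$ and its image spans $\bbP^k$.

(i) Consider the geodesic from $a=\hat w$ to $b=z$. Choose non-zero
$e\in L_a$ and $e'\in L_b$, and put $u=u[e]$ and $v=u[e']$. Along the
geodesic $\nabla_tu=-Nu$ and $\nabla_tv=Nv$, so $\la u,v\ra$ is
constant. Evaluating it at $b$ and using Proposition~\ref{th:rep}, we
find that this constant is $(u,v)$.

Let $J$ be the quaternionic structure of $E$. It is antilinear and
parallel, commutes with $\Phi$, and satisfies $\det(Ju,v)=\la u,v\ra$.
Then
\[ s_-=e^{mt}Ju,\qquad s_+=e^{-mt}v \]
are non-zero solutions of \eqref{eq:scat}, decaying exponentially as
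$t\to-\infty$ and $t\to+\infty$ respectively, and
\[ \det(s_-,s_+)=(u,v). \]
The determinant of any two solutions of \eqref{eq:scat} is constant, so
every solution that decays, or is $L^2$, at one end is a multiple of
the corresponding $s_\pm$. Locally on $Z$ the $s_\pm$ can be chosen to
vary continuously, and they are then frames of $L^\pm$. A local equation
of $\Sigma$ is the determinant of holomorphic frames of $L^-$ and $L^+$.
It therefore differs from the holomorphic function
$\la q(\hat w),q(z)\ra$, formed with local lifts of $q$, by a continuous
nowhere vanishing factor. So the two divisors agree on $Z$. On the
antidiagonal $\la q(z),q(z)\ra>0$, and (i) follows.

(ii) The map $e\mapsto u[e]$ is a holomorphic isomorphism
$L\to q^*\cO(-1)$. It is an isometry, because Proposition~\ref{th:rep}
gives $(u[e],u[e])=|e|^2$. Now $A_\infty$ is unitary and defines the
holomorphic structure of $L$, so it is the Chern connection. Hence it is
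the pull-back of the Chern connection of $\cO(-1)$, and
$F_{A_\infty}=q^*\omega$.

For uniqueness, suppose that another holomorphic map of degree $k$
satisfies (ii). Represent it by a nowhere vanishing $\bbC^{k+1}$-valued
polynomial $p(a)$ of degree $k$. The function
$\log\bigl(|p(a)|^2/(u_a,u_a)\bigr)$ is bounded and harmonic on $\bbC$,
so after rescaling $p$ we have $|p(a)|^2=(u_a,u_a)$. Comparing
coefficients of $\bar a^ia^j$ shows that the coefficients of $p$ have
the same Gram matrix as the basis $v_0,\dots,v_k$. The two maps
therefore differ by an element of $U(k+1)$.

Finally, $q$ determines $\Sigma$ by (i), and $\Sigma$ and $m$ determine
the monopole by \cite{MS}.
\end{proof}

The uniqueness argument used only (ii), so we also recover the following
result of \cite{BA,NorBou,MNS}.

\begin{cor}
Two $SU(2)$ hyperbolic monopoles with the same mass and the same
curvature at infinity are gauge equivalent.
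\end{cor}

\begin{remark}
The vanishing theorem in the arXiv version of \cite{MNS} has a parameter
$s$ with $1\leq s\leq2m+1$. Non-degeneracy is the case $s=2$, which lies
in this range when $m\geq1/2$. (The range is quoted as $0<s<2m+2$ in
\cite{NR}.) The argument above treats all $m>0$ alike. We do not reprove
the vanishing theorem for other $s$, since Theorem~\ref{th:sphere} does
not need it.
\end{remark}

\section{Proof of Theorem~\ref{th:scat}}\label{sec:scat}
Since $N\geq0$, any section $\sigma$ along a geodesic satisfies
$\partial_t|\sigma|^2\geq-2|\sigma|\,|(\nabla_t-N)\sigma|$. Hence
\begin{equation}\label{eq:mono}
|\sigma(t_0)|\leq|\sigma(t_1)|+\int_{t_0}^{t_1}|(\nabla_t-N)\sigma|\,dt,
\qquad t_0\leq t_1.
\end{equation}
Applied to the difference of two solutions with the same limit, this
proves uniqueness. On a vertical geodesic the integral is
$\int|X\sigma|\,dy$.

\subsection{Existence and decay}
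Rotate the ball so that $a=\infty$, and assume $|e|=1$. The constants
below do not depend on the rotation. Regard $e$ as a constant section in
our trivialisation. In the Euclidean metric of the ball, the point
$(\zeta,y)$ is at distance $O(y^{-1})$ from $a$, and the coordinate
vector fields have length $O(y^{-2})$. Since $A$ is bounded, $N$ is
Lipschitz and $N(a)e=0$, we get
\[ |Xe|+|Ye|+|Y'e|\leq Cy^{-2}. \]

Let $u^h$ solve $Xu^h=0$ on $y\leq h$, with $u^h=e$ on $y=h$. By
\eqref{eq:mono}, $|u^h|\leq1$ and $|u^h-e|\leq C/y$. Applying
\eqref{eq:mono} again gives $|u^{h'}-u^h|\leq C/h$ on $y\leq h\leq h'$.
So as $h\to\infty$ the $u^h$ converge locally uniformly to a solution of
$Xu=0$ with $|u|\leq1$ and $|u-e|\leq C/y$. This is $u[e]$.

Next we differentiate. We have $XYu^h=0$ and $XY'u^h=[X,Y']u^h$, and
$|[X,Y']|\leq C\rho^\delta y^{-2}$ by \eqref{eq:bc}. On $y=h$ the
sections $Yu^h$ and $Y'u^h$ equal $Ye$ and $Y'e$. The triangle
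inequality gives
\begin{equation}\label{eq:rho}
\rho(\zeta,s)\leq(s/y)\,\rho(\zeta,y),\qquad s\geq y.
\end{equation}
Using \eqref{eq:mono} and $\delta<1$, we obtain
\[ |Yu^h|\leq Ch^{-2},\qquad
|Y'u^h|\leq Ch^{-2}+C\int_y^\infty\rho(\zeta,s)^\delta\,\frac{ds}{s^2}
\leq Ch^{-2}+\frac{C\rho^\delta}{y}. \]
In the limit, $Xu=Yu=0$ weakly. The operator $X'X+Y'Y$ is elliptic, so
$u$ is smooth, and $y|Y'u|\leq C\rho^\delta$.

It remains to bound $y\nabla_yu=Nu$. Since $N^2=2mN-(m^2-|\Phi|^2)$,
\[ \nabla_y(y^{-2m}Nu)
=y^{-2m-1}\bigl(y\nabla_yN-(m^2-|\Phi|^2)\bigr)u
=O(y^{-2m-1}\rho^\delta). \]
Integrating from $y=\infty$, and using \eqref{eq:rho} and $\delta<2m$,
gives $|Nu|\leq C\rho^\delta$. This proves the estimate in (a). It
follows that the Euclidean gradient of $u$ in the ball is
$O(\rho^{\delta-1})$. So $u$ converges uniformly along radii and extends
continuously to the boundary, where $Nu=0$. This completes (a).

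\subsection{The linear system}
In invariant terms, $Xu=Yu=0$ says that
\[ (\nabla_n-N)u=0,\qquad\nabla_{f_1+if_2}u=0, \]
where $(f_1,f_2,n)$ is an oriented orthonormal frame with $n$ pointing
towards $a$. Return to the original coordinates, suppose that
$a\in\bbC$, and put $\eta=\zeta-a$. Then
\[ n=\frac{y}{|\eta|^2+y^2}\Bigl((|\eta|^2-y^2)\partial_y
-2y(\eta\partial_\zeta+\bar\eta\partial_{\bar\zeta})\Bigr). \]
The non-zero vector
$W=\eta^2\partial_\zeta+\eta y\partial_y-y^2\partial_{\bar\zeta}$ is null
and orthogonal to $n$, so it is a multiple of $f_1\pm if_2$. The sign is
$+$ by continuity in $a$, because $n\to y\partial_y$ and
$\eta^{-2}W\to\partial_\zeta$ as $a\to\infty$. For $P=\eta X-yY'$ and
$Q=\eta Y+yX'$ we have
\[ \bar\eta P-yQ=\frac{|\eta|^2+y^2}{y}(\nabla_n-N),\qquad
yP+\eta Q=2\nabla_W. \]
The determinant $|\eta|^2+y^2$ of this system is non-zero. Hence
$Pu=Qu=0$, which proves (b).

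\subsection{Holomorphic dependence}
Fix $x\in\bbH^3$ and take polar coordinates $(t,a)$ about $x$, where $a$
is the endpoint of the ray. Let $e(a)$ be a local holomorphic section of
$L$. Let $u^T$ solve $\nabla_tu^T=Nu^T$ on $0\leq t\leq T$, with
$u^T(T,a)=e(a)$ in our trivialisation. By (a), $u[e(a)](T,a)\to e(a)$ as
$T\to\infty$, locally uniformly in $a$. So \eqref{eq:mono} shows that
$u^T(0,a)\to u[e(a)](x)$ locally uniformly.

By \eqref{eq:comm} with $n=\partial_t$ and $W=\partial_{\bar a}$, the
section $\nabla_{\bar a}u^T$ solves the same equation as $u^T$. At $t=0$
the operator $\nabla_{\bar a}$ is just $\partial_{\bar a}$, so
\eqref{eq:mono} gives
\[ |\partial_{\bar a}u^T(0,a)|\leq
|\partial_{\bar a}e+A_{\bar a}(T,a)e|. \]
As $T\to\infty$, the parametrised spheres $t=T$ converge in $C^1$ to the
boundary of the ball, and $A$ is continuous there. The right hand side
therefore tends locally uniformly to
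$|\partial_{\bar a}e+(A_\infty)_{\bar a}e|=0$. Thus $u[e(a)](x)$ is
holomorphic in $a$. This proves (c), and with it
Theorem~\ref{th:scat}.\qed

\end{document}
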